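# Spin-Phonon-Photon Strong Coupling at Weak Magnetic Field in a Pumped Piezoelectric Nanocavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strain couples the spin of a Group-IV color center to a phonon through an applied magnetic field, so the critical field of a superconductor caps the coupling available to a superconducting circuit. We show that an acoustic pump removes this cap. Treating the pump exactly, we find a spin-phonon coupling that survives at zero field, derive its sharp maximum over all waveforms, and give explicit pumps that approach it. For a half-size copy of the nanocavity of Raniwala *et al.*, we predict a coupling of 10.7 MHz at 25 mT, compared with 3.2 MHz at 180 mT. At equal mechanical quality factor and qubit decay rates, the circuit-to-spin transfer fidelity rises from 0.971 to 0.990. We prove that excitation-conserving protocols stay below 0.985 in every static-field rescaling of that device. The device figures assume a classical pump of suitable polarization that does not heat the resonator.

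---

Superconducting circuits (SCs) process quantum information quickly, while color centers in diamond store it for long times and connect it to light. A gigahertz phonon can join the two, since it couples to the circuit through piezoelectricity and to the emitter through strain.

Raniwala *et al.* [1] designed such an interface around a silicon-vacancy (SiV) spin. They predicted a spin-phonon coupling of 3.2 MHz at 0.18 T, the lower critical field of niobium, and a transfer fidelity of 0.971. They identified lower mechanical loss as the route to 0.99. Neuman *et al.* [2] predicted fidelities above 0.99 with a phonon linewidth 400 times narrower. A coupling near 0.3 MHz has since been measured [3] and adopted in transduction proposals [4]. These schemes activate the coupling with magnetic fields or with light, both of which degrade superconductors. A different mechanism is known for semiconductor spins, where a classical drive produces a geometric coupling to a resonator without any field [5–7]. Strong acoustic driving of orbital states has also been demonstrated in diamond [8].

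Here we bring the geometric mechanism to the Group-IV interface and show that it can outperform the static field. For a linearly polarized strain pump, we obtain the spin-dependent force on the phonon with no adiabatic or weak-pump approximation, together with its sharp upper bound. The remaining field only has to split the spin by a multiple of the coupling rate, rather than by the phonon frequency. The resonator can therefore be made smaller and more strongly coupled than a static design allows. All results are analytic, and the mode properties are scaled from Ref. [1].

We retain all four ground states of the emitter [9,10] and set $\hbar=1$:

$$
H=\frac{\omega_{sc}}{2}\sigma^z_{sc}+\omega_p a^\dagger a+g_{sc,p}(\sigma^+_{sc}a+\sigma^-_{sc}a^\dagger)+g_{orb}(a+a^\dagger)L_x+H_e ,
$$

$$
H_e=\frac{\lambda}{2}L_z\sigma_z+\beta(t)L_y+\frac{\omega_B}{2}\sigma_x . \tag{1}
$$

The Pauli operators $L_j$ and $\sigma_j$ act on the orbital and spin doublets, and $\lambda/2\pi=46$ GHz is the spin-orbit splitting. The signal phonon $a$ defines the strain polarization $L_x$. The pump $\beta(t)$, including any static part, has the orthogonal polarization. A transverse field gives $\omega_B=\gamma B_x$, with $\gamma/2\pi=28$ GHz/T.

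Without a pump, an axial field must tune the spin to $\omega_p$. Only the remaining transverse component produces coupling [10]:

$$
g_{p,e}^{\rm stat}=\frac{g_{orb}}{\lambda}\sqrt{(\gamma B)^2-(\omega_p/1.1)^2}. \tag{2}
$$

The factor 1.1 accounts for the quenched orbital moment. Multiplying every length of the resonator by $s$ gives $\omega_p\propto s^{-1}$ and $g_{orb}\propto s^{-2}$. Shrinking the device thus raises the strain but uses up the field. Over all sizes, the design of Ref. [1] obeys (Appendix C)

$$
g^{\rm stat}_{p,e}/2\pi\le 3.34\ {\rm MHz}\times(B/0.18\ {\rm T})^3 . \tag{3}
$$

The pump avoids this limit. Let $u(t)$ evolve under the orbital Hamiltonian $\lambda L_z/2+\beta(t)L_y$, and write $y(t)=\langle u|L_y|u\rangle$. At zero field, the states

$$
|{\Uparrow}\rangle=u\otimes|{\uparrow}\rangle,\qquad |{\Downarrow}\rangle=L_yu\otimes|{\downarrow}\rangle
$$

evolve exactly under $H_e$, and the pump puts no relative phase between them. They form our qubit, with Pauli operators $\Sigma_j$. Projecting the field and the phonon coupling onto this doublet gives (Appendix A)

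$$
H_d=\frac{\omega_B}{2}\,y(t)\,\Sigma_x+g_{orb}\,\frac{\dot y(t)}{\lambda}\,(a+a^\dagger)\,\Sigma_z . \tag{4}
$$

Equation (4) is first order in $\omega_B$ and $g_{orb}$, but exact in the pump. Its second term contains no magnetic field. For a slow pump it reduces to the Berry-curvature force of Refs. [5–7].

We may choose $y(t)$ freely. Any smooth function with $y^2+\dot y^2/\lambda^2<1$ is generated exactly by

$$
\beta(t)=-\frac{\lambda^2y+\ddot y}{2\sqrt{\lambda^2(1-y^2)-\dot y^2}} , \tag{5}
$$

an inversion of the kind introduced by Barnes and Das Sarma [11].

Let $y$ have mean $y_0$ and Fourier coefficient $y_1$ at the pump frequency $\nu$. The field splits the doublet by $\omega_e=\omega_By_0$. When $\nu=\omega_p-\omega_e$ and $\omega_e\gg g_{p,e}$, Eq. (4) becomes the Jaynes–Cummings interaction of Ref. [1], with

$$
g_{p,e}=g_{orb}\frac{\nu}{\lambda}|y_1|\;\le\; g_{orb}\,\frac{2}{\pi}\,\frac{\nu\lambda}{\lambda^2-\nu^2}\cos\frac{\pi\nu}{2\lambda}\qquad(\nu<\lambda). \tag{6}
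$$

The bound holds for every pump waveform and amplitude, and Eq. (5) approaches it arbitrarily closely. Comparing it with Eq. (2) at 0.18 T gives three regimes:

- Below 4.5 GHz, the static field gives the larger coupling, and the pump only saves field. At the original 4.11 GHz, the pumped limit is 2.5 MHz.
- Between 4.5 and 5.5 GHz, a suitable pump gives the larger coupling.
- Above 5.5 GHz, the static scheme cannot reach resonance, while the pumped coupling continues to grow roughly as $s^{-3}$.

To use the last regime, we halve every length of the resonator of Ref. [1] and keep its 65 fF shunt capacitor. This gives $\omega_p/2\pi=8.22$ GHz and $g_{sc,p}/2\pi=29$ MHz. We take

$$
y(t)=0.2+0.7\cos\nu t,\qquad B_x=25\ {\rm mT},
$$

so that $\omega_e/2\pi=140$ MHz and $\nu/2\pi=8.08$ GHz. The pump peaks at $|\beta|\approx\lambda$, a strain of about $4\times10^{-5}$. Equation (6) yields

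$$
g_{p,e}/2\pi=10.7\ {\rm MHz},
$$

against a limit of 19 MHz over all waveforms. This is 3.3 times the coupling of Ref. [1] at one seventh of the field. At the same 25 mT, Eq. (3) allows only 9 kHz. The waveform need not be precise, since a single tone on a static strain gives nearly the same $y_0$ and $y_1$ in the adiabatic approximation (Appendix A).

We next evaluate state transfer in the three-mode model of Ref. [1], with energy decay rates $\kappa_{sc}$, $\kappa_p$ and $\kappa_e$. As there, $F$ is the final spin population for an initially excited SC, and switching is ideal. We keep $\kappa_{sc}/2\pi=100$ kHz and $Q\approx10^5$, so $\kappa_p/2\pi$ doubles to 80 kHz.

The spin rate needs care. Reference [1] quotes 1 MHz, but its fidelity of 0.971 corresponds to an energy decay rate of 30 kHz (Appendix B). We report both cases.

The pump stays on throughout the transfer. We hold all three modes on resonance until the SC is empty, then detune the SC and let the phonon finish its swap with the spin. Sequences of this type arise in time-optimal three-level control [12]. The transfer takes 27 ns and requires no tuning of the spin while it runs.

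For comparison, we bound every excitation-conserving protocol in a static design. This class allows arbitrary time-dependent detunings and couplings with $|g_{p,e}(t)|\le g$, and any $g_{sc,p}$. It includes the three protocols of Ref. [1], the sequential swaps of Refs. [2,4], and optimized adiabatic passage [13]. With $\kappa_0=\min(\kappa_{sc},\kappa_p)$, all of them satisfy (Appendix C)

$$
1-F\ \ge\ \frac{\pi\kappa_0}{4g}F+\frac{\kappa_e}{2g}\left[\arcsin\sqrt F-\sqrt{F(1-F)}\right]. \tag{7}
$$

| Design | $B$ (mT) | $g_{p,e}/2\pi$ (MHz) | $F$ at $\kappa_e/2\pi=30$ kHz | $F$ at $\kappa_e/2\pi=1$ MHz |
|---|---|---|---|---|
| Ref. [1] | 180 | 3.2 | 0.971 | $<0.87$ |
| Static field, any size, any such protocol | $\le180$ | $\le3.34$ | $<0.985$ | $<0.87$ |
| Pumped, half size | 25 | 10.7 | 0.990 | $>0.91$ |

The pumped interface exceeds the static ceiling in both cases. It also protects the qubit from slow magnetic noise. Fluctuations along $x$ enter Eq. (4) multiplied by $y_0=0.2$, and those along $y$ and $z$ shift $\omega_e$ only at second order. The table takes no credit for this protection, or for better SC coherence at the lower field.

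Several device questions remain open. We have not designed the pump mode. It must have the orthogonal polarization at the emitter and must not drive the SC; modes of opposite mirror parity would provide one way to arrange this. No other strongly coupled mode should lie near $\nu\pm\omega_e$. The static strain must be tuned, and the spin must be initialized actively.

The half-size taper is 20 nm wide, and its surfaces may lower $Q$. In the 30 kHz case, the advantage over the ceiling persists for $Q\gtrsim5.5\times10^4$. We estimate that the pump dissipates about 1 pW, and we have not calculated the resulting heating. The fidelities above are predictions under these assumptions.

In summary, a strain pump replaces the transverse Zeeman frequency in the spin-phonon coupling by up to $2/\pi$ times the pump frequency. The field needed then grows only in proportion to the desired coupling, and the critical field no longer fixes the size of the resonator. This offers a route to transfer fidelities near 0.99 without an increase in mechanical quality factor.

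## Appendix A: Theoretical Analysis of Pumped Spin-Phonon Coupling

**The doublet.** At $\omega_B=0$, $\sigma_z$ is conserved, and the two spin sectors have orbital Hamiltonians $h_\pm=\pm\lambda L_z/2+\beta L_y$. Since $h_-=L_yh_+L_y$, the vector $L_yu$ solves the second sector whenever $u$ solves the first. The Bloch vector $(x,y,z)=\langle u|\mathbf L|u\rangle$ obeys

$$
\dot x=2\beta z-\lambda y,\qquad \dot y=\lambda x,\qquad \dot z=-2\beta x. \tag{A1}
$$

The operator $L_x$ conserves spin and anticommutes with $L_y$, so it projects to $x\Sigma_z$. The operator $\sigma_x$ has the single independent element $\langle{\Uparrow}|\sigma_x|{\Downarrow}\rangle=y$, so it projects to $y\Sigma_x$. Substituting $x=\dot y/\lambda$ gives Eq. (4).

**The inverse problem.** Given $y(t)$, define $x=\dot y/\lambda$ and $z=-\sqrt{1-x^2-y^2}$. The second equation of (A1) holds by definition. The first is equivalent to Eq. (5). The third follows from

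$$
z\dot z=-x\dot x-y\dot y=-2\beta xz .
$$

Periodicity was not used, so Eq. (5) also describes exact switching of the pump at zero field.

**The resonant coupling.** In the eigenbasis of $\Sigma_x$, the operator $\Sigma_z$ is the sum of a raising and a lowering operator. For $\omega_p=\nu+\omega_e$, the stationary terms of Eq. (4) exchange one phonon with one spin excitation. Their amplitude is $g_{orb}\nu|y_1|/\lambda$.

**The sharp bound.** Equation (A1) implies $|\dot y|\le\lambda\sqrt{1-y^2}$. Hence $\theta=\arcsin y$ changes at a rate of at most $\lambda$. Using $|\sin\theta-\sin\theta'|\le2\sin(|\theta-\theta'|/2)$, we find for any $t_0$ and $\tau\ge0$

$$
|y(t_0+\tau)-y(t_0-\tau)|\le2\sin[\min(\lambda\tau,\pi/2)].
$$

Choose the time origin so that $|y_1|$ is the time average of $y\sin\nu t$. Divide time into half periods centered on the zeros of $\sin\nu t$, and pair the points on either side of each zero. There are $\nu/\pi$ such windows per unit time, so

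$$
|y_1|\le\frac{2\nu}{\pi}\int_0^{\pi/2\nu}\sin[\min(\lambda\tau,\pi/2)]\,\sin\nu\tau\,d\tau .
$$

With $c=\cos(\pi\nu/2\lambda)$, the interval $\tau<\pi/2\lambda$ contributes $\nu c/(\lambda^2-\nu^2)$ to the integral. The rest contributes $c/\nu$. Therefore

$$
|y_1|\le\frac2\pi\,\frac{\lambda^2c}{\lambda^2-\nu^2}, \tag{A2}
$$

which proves the inequality in Eq. (6).

Equality holds for the profile that rests at $y=\pm1$ and crosses zero as $\pm\sin\lambda\tau$ at each zero of $\sin\nu t$. This profile satisfies the convex constraint $y^2+\dot y^2/\lambda^2\le1$, so smoothing preserves the constraint. Multiplying the smoothed profile by $1-\epsilon$ makes the constraint strict and leaves room for a small $y_0$. Equation (5) then supplies a pump, and $|y_1|$ tends to the bound as $\epsilon$ and the smoothing width vanish.

**Validity of the projection.** The orbital state orthogonal to $u$ generates a second doublet. In the eigenbasis of $L_y$, the mean phase of the two components of $u$ advances at the rate $-\lambda z/[2(1-y^2)]$. Their relative phase does not wind, because $z<0$. The quasienergy gap between the doublets is therefore the period average

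$$
D=\lambda\,\overline{|z|/(1-y^2)} .
$$

Couplings between the doublets oscillate at $D+k\nu$ and $D+k\nu\pm\omega_p$, for integer $k$. They average out unless $D$ lies within about $\omega_e$ of a multiple of $\nu$. For our waveform, a twelve-point midpoint rule gives $D=1.283\lambda=2\pi\times59.0$ GHz. This is 2.4 GHz from the nearest multiple, $7\nu$.

**Finite field.** The operator $S=L_y\sigma_x$ commutes with $H_e$ at any field and equals $\Sigma_x$ on the doublet. With $A=L_y\sigma_z$, the Heisenberg equations under $H_e$ are

$$
\dot A=\lambda L_x+i\omega_BS\sigma_z,\qquad \dot\sigma_z=i\omega_BSA .
$$

Take matrix elements between solutions with $S=+1$ and $S=-1$, and select the component at frequency $\omega_p$. Eliminating $\sigma_z$ gives the exact relation

$$
g_{p,e}=g_{orb}\,\frac{|\omega_p^2-\omega_B^2|}{\lambda\omega_p}\,|A_{\omega_p}| .
$$

Up to admixtures of order $\omega_B/\lambda=0.015$, the matrix element of $A$ is $y\exp(i\omega_B\!\int\! y\,dt)$. For $y=y_0+R\cos\nu t$, this gives $|A_{\omega_p}|=\omega_pJ_1(\omega_BR/\nu)/\omega_B$. At our operating point the resulting coupling is 3% above Eq. (6), and we use the lower value.

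**A single tone.** Equations (4) and (6) apply to any periodic pump. When derivatives are negligible in Eq. (5), $y=-2\beta/\sqrt{\lambda^2+4\beta^2}$. For $\beta=-(\lambda/2)(0.36+1.1\cos\nu t)$, the same midpoint rule gives $y_0\approx0.20$, $|y_1|\approx0.38$ and $D/2\pi\approx59$ GHz. These three values are adiabatic estimates.

## Appendix B: Details of the Fidelity Calculation

**Scaling.** Linear piezoelectric elasticity has no intrinsic length, so mode shapes are unchanged by scaling and $\omega_p\propto s^{-1}$. The single-phonon strain scales as $\sqrt{\omega_p/s^3}\propto s^{-2}$. At fixed shunt capacitance, the single-photon electric field scales as $\sqrt{\omega_p}/s$. The overlap integral over a volume $s^3$ then gives $g_{sc,p}\propto s^{-1/2}$, and 20.5 MHz becomes 29 MHz.

At the original operating point, the square root in Eq. (2) is $2\pi\times3.38$ GHz. With $|y_1|=0.35$,

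$$
\frac{g_{p,e}}{2\pi}=3.2\ {\rm MHz}\times4\times\frac{0.35\times8.08}{3.38}=10.7\ {\rm MHz}.
$$

The absolute scale is inherited from Ref. [1], which uses a spin-strain susceptibility of 0.28 PHz. Equation (2) with the orbital susceptibility of Ref. [10] would give about 0.1 PHz. That choice lowers both couplings by the same factor, and it would lower all the fidelities.

**Dynamics.** Write $G=g_{sc,p}$, $g=g_{p,e}$, $r=g/G<1$ and $\Omega=\sqrt{G^2+g^2}$. On resonance and without loss, the amplitudes are, up to fixed phases,

$$
c_{sc}=\frac{g^2+G^2\cos\Omega t}{\Omega^2},\quad c_p=\frac G\Omega\sin\Omega t,\quad c_e=\frac{gG}{\Omega^2}(1-\cos\Omega t).
$$

The SC is empty at $\Omega t=\phi\equiv\arccos(-r^2)$, when $c_e=r$. After it is detuned, the transfer completes in a further time $\chi/g$, where $\chi=\arccos r$.

Let $b=G^2/\Omega^2$ and $q=1-b$. The integrated populations $I_j=\int|c_j|^2dt$ are

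$$
I_{sc}=\frac1\Omega\left[q^2\phi+2qb\sin\phi+b^2\left(\frac\phi2+\frac{\sin2\phi}4\right)\right],
$$

$$
I_p=\frac b\Omega\left(\frac\phi2-\frac{\sin2\phi}4\right)+\frac{\chi-r\sqrt{1-r^2}}{2g},
$$

and $I_e=T-I_{sc}-I_p$, where $T=\phi/\Omega+\chi/g$. For $r=0.369$,

$$
G\,(I_{sc},I_p,I_e)=(0.791,\ 1.912,\ 2.132),\qquad T=26.5\ {\rm ns}.
$$

**Loss.** Every decay event leads to the stationary ground state. Thus $F=|f|^2$, where $f$ is the transfer amplitude with damping $\kappa_j/2$ on each mode. In the interaction picture of the lossless motion, the damped propagator is a contraction. Iterating its integral equation twice gives

$$
\left|f-1+\tfrac12\textstyle\sum_j\kappa_jI_j\right|\le(\kappa_{\max}T)^2/8 .
$$

For $\kappa_e/2\pi=30$ kHz, $\sum_j\kappa_jI_j=0.0102$ and $F\ge0.9897$. For 1 MHz, the sum is 0.0815 and $F\ge0.913$.

The same first-order expansion, applied to the double swap of Ref. [1], gives

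$$
-\ln F\simeq\frac\pi4\left[\frac{\kappa_{sc}+\kappa_p}{G}+\frac{\kappa_p+\kappa_e}{g}\right].
$$

With the values $G/2\pi=10$ MHz and $g/2\pi=3$ MHz used there, $F=0.971$ corresponds to $\kappa_e/2\pi=30$ kHz.

**Effects outside the three-mode model.** The following are estimates, not bounds.

- *Counter-rotating terms.* These are detuned by $2\omega_e$, and their level shifts can be absorbed in the detunings. Because $g$ is not switched during the transfer, they create real excitations only with an amplitude of order $gG/(2\omega_e)^2\approx4\times10^{-3}$.
- *Orbital relaxation.* The mean weight of $u$ on the instantaneous upper branch is about $\overline{x^2}/4=2\times10^{-3}$. If this weight decayed like a real population with a lifetime of order 100 ns [14], it would add an error of about $5\times10^{-4}$.
- *Pump noise.* A relative amplitude fluctuation of $10^{-3}$ shifts $\omega_e/2\pi$ by roughly 0.1 MHz, far below $g/2\pi$. Keeping shot noise at this level takes about $3\times10^5$ pump phonons, which dissipate about 1 pW at $Q=10^5$.

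## Appendix C: Analysis of Static-Field Designs

**Coupling.** For the unstrained emitter of Ref. [1], the lower doublet is connected to the upper one by $g_{orb}(a+a^\dagger)L_x$ and by $\omega_B\sigma_x/2$. The two orderings of these operators give a second-order spin flip with coupling $g_{orb}\omega_B/\lambda$, to leading order in $\omega_p/\lambda$. Resonance requires $\omega_p=1.1\gamma B_z$, which gives Eq. (2).

Let $\omega_m=1.1\gamma B$, equal to $2\pi\times5.54$ GHz at 0.18 T. Under scaling,

$$
g^{\rm stat}_{p,e}\propto\omega_p^2\sqrt{\omega_m^2-\omega_p^2}.
$$

The maximum lies at $\omega_p=\sqrt{2/3}\,\omega_m$ and is proportional to $\omega_m^3$. At 0.18 T it is 1.044 times the value at 4.11 GHz, which gives Eq. (3).

At fixed $Q$, $\kappa_p\propto\omega_p$, so $\kappa_p/g$ is smallest at $\omega_p=\omega_m/\sqrt2$, where it equals 0.0124. Since $\kappa_p<\kappa_{sc}$ throughout this family, $\kappa_0=\kappa_p$.

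**Fidelity.** Let $N=|c_{sc}|^2+|c_p|^2+|c_e|^2$ for the damped amplitudes. Set $w=|c_e|$ and $v=\sqrt{N-w^2}$. For any detunings and any SC coupling,

$$
\dot w\le gv,\qquad -\dot N\ge\kappa_0v^2+\kappa_ew^2,\qquad F\le N\le1 .
$$

Until $w$ first reaches $\sqrt F$, we have $\sqrt{F-w^2}\le v\le\sqrt{1-w^2}$. During that time,

$$
-\dot N\ \ge\ \frac{\dot w}{g}\left[\kappa_0\sqrt{F-w^2}+\frac{\kappa_ew^2}{\sqrt{1-w^2}}\right].
$$

The total decrease of $N$ is at most $1-F$. Integrating from $w=0$ to $w=\sqrt F$ proves Eq. (7).

The right side of Eq. (7) increases with $F$, $\kappa_0/g$ and $\kappa_e/g$. For the 30 kHz case, every static design has $\kappa_0/g\ge0.0124$ and $\kappa_e/g\ge0.00898$. At $F=0.985$ the right side is then at least 0.0155, which exceeds $1-F$, so $F<0.985$. For the 1 MHz case, $\kappa_e/g\ge0.299$. The right side at $F=0.87$ then exceeds 0.137, so $F<0.87$.

## References

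1. H. Raniwala, S. Krastanov, L. Hackett, M. Eichenfield, D. R. Englund, and M. E. Trusheim, arXiv:2202.11291; Phys. Rev. Applied **19**, 064051 (2023). Parameters are quoted from the arXiv version.
2. T. Neuman *et al.*, npj Quantum Inf. **7**, 121 (2021).
3. G. Joe *et al.*, "Purcell-enhanced spin-phonon coupling with a single color center" (2025); coupling as quoted in Ref. [4].
4. F. Li *et al.*, arXiv:2609.16364.
5. K. Snizhko, R. Egger, and Y. Gefen, Phys. Rev. B **100**, 085303 (2019).
6. M. M. Wysokiński, M. Płodzień, and M. Trif, arXiv:2012.15804.
7. S. Prem, P.-X. Shen, M. M. Wysokiński, and M. Trif, arXiv:2301.10163.
8. H. Y. Chen, E. R. MacQuarrie, and G. D. Fuchs, arXiv:1801.06668; B. A. McCullian *et al.*, arXiv:2403.10989.
9. C. Hepp *et al.*, Phys. Rev. Lett. **112**, 036405 (2014).
10. S. Meesala *et al.*, Phys. Rev. B **97**, 205444 (2018).
11. E. Barnes and S. Das Sarma, Phys. Rev. Lett. **109**, 060401 (2012).
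12. U. Boscain, T. Chambrion, and G. Charlot, Discrete Contin. Dyn. Syst. B **5**, 957 (2005).
13. Y.-D. Wang, X.-B. Yan, and S. Chesi, arXiv:1603.01701.
14. K. D. Jahnke *et al.*, New J. Phys. **17**, 043011 (2015).
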